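# A short proof of Korell's theorem on Gorenstein endomorphism rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korell characterized the fractional ideals $I$ of an admissible curve singularity for which $I:I$ is Gorenstein. We give a short, self-contained proof of all five of his equivalences. After scaling, $I$ contains $I:I$ and has the same conductor, while a ring is Gorenstein exactly when no larger fractional ideal has the same conductor. The Kunz–Delgado symmetry theorem and the existence of canonical ideals are proved along the way. We also deduce Korell's second theorem, with a necessary correction in characteristic 2.

## 1. Introduction

### The theorem

Let $R$ be a one-dimensional equidimensional semilocal Cohen–Macaulay ring with reduced completion, and let $Q$ be its total ring of fractions. Classically, the normalization $\bar R$ is a finite $R$-module and a finite product of semilocal Dedekind domains that are not fields (see [KST, §3.1]). Let $\mathfrak n_1,\dots,\mathfrak n_s$ be its maximal ideals, with valuations
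$$v=(v_1,\dots,v_s)\colon Q\to(\mathbb Z\cup\{\infty\})^s.$$
The ring $R$ is *admissible* if:

* **(H1)** each map $R\to\bar R/\mathfrak n_i$ is surjective;
* **(H2)** at most $|R/\mathfrak m|$ of the $\mathfrak n_i$ lie over any maximal ideal $\mathfrak m$ of $R$.

A *fractional ideal* always means a regular one, that is, a finitely generated $R$-submodule $J\subseteq Q$ containing a unit of $Q$. Its *value set* is $\Gamma_J=v(J\cap Q^\times)$. Colons are taken in $Q$.

A fractional ideal $K$ is *canonical* if $K:(K:J)=J$ for all fractional ideals $J$. The ring $R$ is *Gorenstein* if $R$ itself is canonical. A fractional ideal $I$ is *stable* if $I^n:I^n=I:I$ for all $n\ge1$.

Order $\mathbb Z^s$ componentwise. Write $\mathbf e_i$ for the unit vectors, $\mathbf 1=\sum\mathbf e_i$, and $|\alpha|=\sum\alpha_i$. Put $E-F=\{\alpha:\alpha+F\subseteq E\}$ and
$$\Delta_i(\alpha)=\{\beta\in\mathbb Z^s:\beta_i=\alpha_i,\ \beta_j>\alpha_j\text{ for }j\ne i\},\qquad \Delta(\alpha)=\bigcup_i\Delta_i(\alpha).$$
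A submonoid $S\subseteq\mathbb N^s$ is *good* if:

* **(E0)** $\gamma+\mathbb N^s\subseteq S$ for some $\gamma$;
* **(E1)** $S$ is closed under componentwise minima;
* **(E2)** if $\alpha,\beta\in S$ and $\alpha_i=\beta_i$, there is $\varepsilon\in S$ with $\varepsilon\ge\min(\alpha,\beta)+\mathbf e_i$ and with $\varepsilon_j=\min(\alpha_j,\beta_j)$ whenever $\alpha_j\ne\beta_j$.

It is *symmetric* if it is good and, for the least $\gamma$ in (E0),
$$S=\{\alpha\in\mathbb Z^s: S\cap\Delta(\gamma-\mathbf 1-\alpha)=\emptyset\}.$$

**Theorem A** (Korell [Ko, Theorem 5.1]). *Let $I$ be a fractional ideal of an admissible ring $R$. The following are equivalent.*

* **(a)** *$I:I$ is Gorenstein.*
* **(b)** *$\Gamma_I-\Gamma_I=\Gamma_{I:I}$, and this is a symmetric semigroup.*
* **(c)** *$I$ is stable and $\Gamma_I-\Gamma_I$ is a symmetric semigroup.*
* **(d)** *$I$ is stable and is a canonical ideal of $I:I$.*
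* **(e)** *$I$ is stable and self-dual: for every canonical ideal $K$ of $R$ there is $x\in Q^\times$ with $I=x(K:I)$.*

### Previous proofs

Korell first proves an analogue for good semigroups and then transfers it to rings. He uses the duality theory of good semigroup ideals and its compatibility with ring duality [KST]. He also uses results on stable ideals from [Li] and [BDF]. I know of no other published proof of the whole theorem.

There is a classical shortcut for part of it. An ideal with Gorenstein endomorphism ring is invertible over that ring. This goes back to Bass [Ba, §7]; see [Ma, Proposition 3.4] for orders. Together with the existence of canonical ideals [HK], it quickly gives the equivalence of (a), (d) and (e).

Conditions (b) and (c) need more. Already for $I=R$, Theorem A says that $R$ is Gorenstein if and only if $\Gamma_R$ is symmetric. This is the theorem of Kunz [Ku], Delgado [De] and Campillo–Delgado–Kiyek [CDK]. For admissible rings it is [KST, Proposition 5.3.6]. There it comes after a study of localization and completion of value sets, a distance function on good semigroup ideals, and canonical semigroup ideals. Both routes above take this special case as an input.

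### What is new

The contribution is the proof, which uses none of the results just listed. It rests on three short arguments.

1. Counting lines in a vector space shows that a fractional ideal which is maximal for its conductor is canonical (Proposition 3). This gives the existence of canonical ideals, and it is also the main step from symmetry to the Gorenstein property.
2. Dualizing a single inclusion gives the converse step (Proposition 4).
3. If $1\in I\subseteq\bar R$, then $I$ and $I:I$ have the same conductor (Lemma 5). This replaces both Korell's semigroup argument and Bass's lemma.

Beyond the structure of $\bar R$ recalled above, the proof of Theorem A needs only linear algebra, the Chinese remainder theorem and additivity of length. It uses no homological algebra, no reduction to the local or complete case, and no theory of abstract good semigroups.

Several ideas are borrowed. Lemma 1 goes back to Jäger [Jä], and the one-step quotients of §2 appear in [CDK] and [DA]. Maximality for a fixed conductor is how [KST] defines canonical semigroup ideals; see also [BF] for maximality properties of Gorenstein rings. The length argument ending Proposition 3 is classical [Ba, HK]. Formula (4) is due to Pol [Po] and [KST], and its one-step form appears in [GH]. Thus the statements of Propositions 3 and 4 are known in substance, and the point here is their direct proof.

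## 2. Value sets

In §§2–4 we use only that $R$ is Noetherian, the stated structure of $\bar R$, and (H1), (H2). These properties pass to every ring between $R$ and $\bar R$, with the same $v$. So our results also apply to such rings, in particular to $I:I$.

The fractional ideals of $\bar R$ are the modules
$$P^\alpha=\{x\in Q:v(x)\ge\alpha\},\qquad\alpha\in\mathbb Z^s.$$
They satisfy $P^\alpha:P^\beta=P^{\alpha-\beta}$ and $\Gamma_{P^\alpha}=\alpha+\mathbb N^s$. By (H1), $P^\alpha/P^{\alpha+\mathbf e_i}\cong\bar R/\mathfrak n_i$ is a simple $R$-module. Hence $\ell(P^\alpha/P^\beta)=|\beta-\alpha|$ for $\alpha\le\beta$, where $\ell$ is length over $R$.

Every fractional ideal $J$ lies between two of these modules:
$$J:\bar R\subseteq J\subseteq J\bar R.$$
The *conductor* $J:\bar R$ is the largest $\bar R$-module in $J$.

**Lemma 1.** *Every fractional ideal $J$ contains an $x\in Q^\times$ with $x\bar R=J\bar R$.*

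*Proof.* Let $J\bar R=P^\alpha$. Each $J_i=J\cap P^{\alpha+\mathbf e_i}$ is a proper submodule of $J$, and it contains $\mathfrak mJ$ if $\mathfrak n_i$ lies over $\mathfrak m$.

A vector space over a field $k$ is not a finite union of at most $|k|$ proper subspaces. So by (H2), for each $\mathfrak m$ some class in $J/\mathfrak mJ$ avoids all $J_i/\mathfrak mJ$ with $\mathfrak n_i$ over $\mathfrak m$. By the Chinese remainder theorem, one element $x\in J$ lifts all these classes. Then $v(x)=\alpha$. ∎

Say that $J$ *fills* $(\alpha,i)$ if the following conditions hold. They are equivalent because $P^\alpha/P^{\alpha+\mathbf e_i}$ is simple:
$$J\cap P^\alpha\not\subseteq P^{\alpha+\mathbf e_i}\quad\Longleftrightarrow\quad P^\alpha\subseteq J+P^{\alpha+\mathbf e_i}.$$
By Lemma 1, a single unit of $Q$ in $J\cap P^\alpha$ minimizes all the $v_i$ on $J\cap P^\alpha$. Therefore
$$\alpha\in\Gamma_J\iff J\text{ fills }(\alpha,i)\text{ for every }i,\tag{1}$$
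$$\Gamma_J\cap\Delta_i(\alpha-\mathbf 1)\neq\emptyset\iff J\text{ fills }(\alpha-\mathbf e_i,i).\tag{2}$$

**Lemma 2.** *If $J\subseteq L$ are fractional ideals with $\Gamma_J=\Gamma_L$, then $J=L$.*

*Proof.* By (2), $J$ and $L$ fill the same pairs. Suppose $L\subseteq J+P^\alpha$, as holds for small $\alpha$. Then $L=J+(L\cap P^\alpha)$. Whether both ideals fill $(\alpha,i)$ or neither does, it follows that $L\subseteq J+P^{\alpha+\mathbf e_i}$. Repeat until $P^\alpha\subseteq J$. ∎

Apply Lemma 2 to $R\cap P^\alpha\subseteq P^\alpha$. It shows that $\alpha+\mathbb N^s\subseteq\Gamma_R$ if and only if $P^\alpha\subseteq R$. So $\Gamma_R$ satisfies (E0), and the least $\gamma$ there is given by $R:\bar R=P^\gamma$.

The other two axioms follow from Lemma 1. Let $x,y\in R\cap Q^\times$. For (E1), apply the lemma to $Rx+Ry$. For (E2), suppose $v_i(x)=v_i(y)$. By (H1) and the Chinese remainder theorem, there is a unit $r$ of $R$ with $v_i(x-ry)>v_i(x)$. Apply the lemma to $R(x-ry)+P^\beta$ with $\beta$ large. Thus $\Gamma_R$ is good.

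## 3. Conductor-maximal ideals

Call a fractional ideal *conductor-maximal* if no strictly larger fractional ideal has the same conductor.

Such ideals exist. If $J$ has the same conductor $C$ as $R$, then $JC$ is an $\bar R$-module in $J$, so $J\subseteq C:C=\bar R$. That is,
$$J:\bar R=R:\bar R\quad\Longrightarrow\quad J\subseteq\bar R.\tag{3}$$
Since $\bar R$ is a Noetherian $R$-module, there is a maximal such $J$.

**Proposition 3.** *Every conductor-maximal fractional ideal $K$ is canonical. In particular, canonical ideals exist.*

*Proof.* Let $K:\bar R=P^\gamma$, and let $\mathfrak m$ be a maximal ideal of $R$. Consider a line $L/K$ in the $R/\mathfrak m$-vector space $(K:\mathfrak m)/K$. By maximality, $L$ contains some $P^{\gamma-\mathbf e_i}$, so $L=K+P^{\gamma-\mathbf e_i}$. Then $L/K\cong\bar R/\mathfrak n_i$, so $\mathfrak n_i$ lies over $\mathfrak m$. By (H2), the number of lines is finite and at most $|R/\mathfrak m|$. A plane has $|R/\mathfrak m|+1$ lines. Hence
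$$\ell\big((K:\mathfrak m)/K\big)\le1.$$

Write $J^*=K:J$. Suppose $J\subseteq L=J+Ry$ with $L/J\cong R/\mathfrak m$. Then multiplication by $y$ embeds $J^*/L^*$ in $(K:\mathfrak m)/K$. Using a composition series, we get $\ell(J^*/L^*)\le\ell(L/J)$ for all fractional ideals $J\subseteq L$.

Given $J$, choose $P^\beta\subseteq J\subseteq J^{**}\subseteq P^\alpha$. We have $(P^\alpha)^*=(K:\bar R):P^\alpha=P^{\gamma-\alpha}$ and, as for any colon operation, $J^{***}=J^*$. Therefore
$$
\begin{aligned}
|\beta-\alpha|&=\ell\big((P^\beta)^*/J^*\big)+\ell\big(J^{***}/(P^\alpha)^*\big)\\
&\le\ell(J/P^\beta)+\ell(P^\alpha/J^{**})=|\beta-\alpha|-\ell(J^{**}/J).
\end{aligned}
$$
So $J^{**}=J$. ∎

**Proposition 4.** *The following are equivalent:*

* **(G)** *$R$ is Gorenstein;*
* **(S)** *$\Gamma_R$ is symmetric;*
* **(M)** *$R$ is conductor-maximal.*

*Proof.* Let $R:\bar R=P^\gamma$.

(G)⇒(S). The map $J\mapsto R:J$ is an inclusion-reversing involution. It turns sums into intersections and sends $P^\alpha$ to $P^{\gamma-\alpha}$. Hence
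$$P^\alpha\subseteq(R:J)+P^{\alpha+\mathbf e_i}\iff J\cap P^{\gamma-\alpha-\mathbf e_i}\subseteq P^{\gamma-\alpha}.$$
In words, $R:J$ fills $(\alpha,i)$ exactly when $J$ does not fill $(\gamma-\alpha-\mathbf e_i,i)$. By (1) and (2),
$$\Gamma_{R:J}=\{\alpha:\Gamma_J\cap\Delta(\gamma-\mathbf 1-\alpha)=\emptyset\}.\tag{4}$$
Now take $J=R$.

(S)⇒(M). Let $J\supseteq R$ have conductor $P^\gamma$. Then $J$ fills no pair $(\gamma-\mathbf e_i,i)$, since otherwise $P^{\gamma-\mathbf e_i}\subseteq J$. By (2), $\Gamma_J$ misses $\Delta(\gamma-\mathbf 1)$.

If $\alpha\in\Gamma_J$, then $\alpha+\Gamma_R\subseteq\Gamma_J$, so $\Gamma_R$ misses $\Delta(\gamma-\mathbf 1-\alpha)$. By symmetry, $\alpha\in\Gamma_R$. Thus $\Gamma_J=\Gamma_R$, and $J=R$ by Lemma 2.

(M)⇒(G) is Proposition 3. ∎

## 4. Proof of Theorem A

**Lemma 5.** *Let $J$ be a fractional ideal such that $A=J:J$ is Gorenstein. Then $J=xA$ for every $x$ as in Lemma 1.*

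*Proof.* Dividing by $x$, we may assume $x=1$. Then $A\subseteq J$ and $J\bar R=\bar R$, so
$$A:\bar R=J:J\bar R=J:\bar R.$$
By Proposition 4 for the ring $A$, we get $J=A$. ∎

*Proof of Theorem A.* Put $A=I:I$. All five conditions are unchanged when $I$ is multiplied by a unit of $Q$. By Lemma 1 we may therefore assume $1\in I\subseteq\bar R$. Then $A\subseteq I$.

*Each condition forces $I=A$.* For (a), this is Lemma 5. Condition (b) implies (a) by Proposition 4. In (c), (d) and (e), the ideal $I$ is stable. Its powers ascend inside the Noetherian module $\bar R$, so $I^{n+1}=I^n$ for some $n\geq 1$. Hence $I\subseteq I^n:I^n=A$.

*If $I=A$, the conditions agree.* Now $I$ is stable and $\Gamma_I-\Gamma_I=\Gamma_A$. Conditions (a) and (d) say that $A$ is Gorenstein. Conditions (b) and (c) say that $\Gamma_A$ is symmetric. These are equivalent by Proposition 4. It remains to compare (a) and (e).

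Assume (a). Let $K$ be a canonical ideal of $R$, and put $J=K:A$. Then $J:J=K:AJ=K:J=A$. By Lemma 5, $K:A=xA$ for some $x\in Q^\times$. This is (e).

Assume (e). By Proposition 3 there is a canonical ideal $K$ of $R$, and by (e) we may scale it so that $A=K:A$. For every fractional ideal $J$ of $A$ we then have $A:J=K:AJ=K:J$. Hence $A:(A:J)=K:(K:J)=J$, which is (a). ∎

## 5. Korell's second theorem

The same tools give the other main result of [Ko]. Korell derives it from a classification of good semigroups and a theorem on almost Gorenstein rings. We go through multiplicity two instead, as in [Ba, §7].

**Theorem B** (cf. [Ko, Theorem 7.1]). *Let $(R,\mathfrak m,k)$ be a local admissible ring and $M=\Gamma_R\setminus\{0\}$. The following are equivalent.*

* **(i)** *Every ring between $R$ and $\bar R$ is Gorenstein.*
* **(ii)** *$R$ and $\mathfrak m:\mathfrak m$ are Gorenstein.*
* **(iii)** *$R$ is Gorenstein and has maximal embedding dimension, meaning that $\ell(\mathfrak m/\mathfrak m^2)$ equals the multiplicity.*
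* **(iv)** *$\Gamma_R$ and $M-M$ are symmetric.*
* **(v)** *Either $\Gamma_R=\langle2,n+1\rangle$ with $n\ge0$ even, or $s=2$ and $\Gamma_R=\mathbb N\mathbf 1\cup\big(\frac{n+1}2\mathbf 1+\mathbb N^2\big)$ with $n\geq 1$ odd.*

*If $R$ contains a field and $k$ is algebraically closed of characteristic $\ne2$, they are also equivalent to the following, with the same $n$ as in (v).*

* **(vi)** *$\widehat R\cong k[[X,Y]]/(X^{n+1}-Y^2)$.*

The arXiv version of [Ko] does not restrict the characteristic, but the restriction is necessary. In characteristic 2, the node $k[[X,Y]]/(XY)$ satisfies (v) with $n=1$. However, the ring in (vi) is then nonreduced for odd $n$ and a domain for even $n$.

*Proof.* Everything holds with $n=0$ if $R$ is a discrete valuation ring, so assume it is not. Then $R\ne\bar R$ and $\mathfrak m$ is not principal, so $R:\mathfrak m=\mathfrak m:\mathfrak m$.

Choose $x\in\mathfrak m$ as in Lemma 1. Then $\mu=v(x)\ge\mathbf 1$ is the least element of $\Gamma_{\mathfrak m}=M$. Computing $\ell(J\bar R/xJ)$ in two ways gives $\ell(J/xJ)=|\mu|$ for every fractional ideal $J$. The powers of $x^{-1}\mathfrak m$ ascend in $\bar R$, so $\mathfrak m^{j+1}=x\mathfrak m^j$ for large $j$. Thus the multiplicity is $|\mu|$, and maximal embedding dimension means $\mathfrak m^2=x\mathfrak m$.

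(i)⇒(ii) is trivial.

(ii)⇔(iv). Under either condition, $R$ is Gorenstein and $\Gamma_R$ is symmetric, by Proposition 4. In particular, $\Gamma_R$ misses $\Delta(\gamma-\mathbf 1)$, where $R:\bar R=P^\gamma$. If $\alpha\in M-M$, then $M$ therefore misses $\Delta(\gamma-\mathbf 1-\alpha)$. By (4), $\alpha\in\Gamma_{R:\mathfrak m}=\Gamma_{\mathfrak m:\mathfrak m}$. The reverse inclusion is clear, so $M-M=\Gamma_{\mathfrak m:\mathfrak m}$. Apply Proposition 4 to $\mathfrak m:\mathfrak m$.

(ii)⇒(iii). Lemma 5 gives $\mathfrak m=x(\mathfrak m:\mathfrak m)$, so $\mathfrak m^2=x\mathfrak m$.

*Each of (iii) and (v) implies $|\mu|\le2$.* This is clear for (v). Under (iii), we have $x^{-1}\mathfrak m\subseteq R:\mathfrak m$, and duality gives $\ell((R:\mathfrak m)/R)=1$. Hence $|\mu|-1=\ell(\mathfrak m/xR)\le1$.

*The bound $|\mu|\le2$ implies (v) and (i).* Let $N=\bar R/R\neq0$ and $C=R:\bar R$. Then $\mathfrak mN=xN$ and $\ell(N/\mathfrak mN)=|\mu|-1$. By Nakayama's lemma, $|\mu|=2$ and $N\cong R/C$. So $R/C$ is an Artinian local ring whose maximal ideal is generated by $x$. Each of its elements is a unit times a power of $x$.

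Let $c=\ell(R/C)$. Then $x^c\bar R\subseteq C$. Both have colength $2c$ in $\bar R$, so they are equal. It follows that
$$\Gamma_R=\mathbb N\mu\cup(c\mu+\mathbb N^s).$$
This is (v), with $n=2c$ if $\mu=2$, and $n=2c-1$ if $\mu=(1,1)$.

Moreover, the submodules of $N$ are the $x^jN$. So every module $J$ between $R$ and $\bar R$ has the form $R+x^j\bar R$. Hence $J=R+(J:\bar R)$ is determined by its conductor. By (3) applied to an intermediate ring $A$, that ring is conductor-maximal. Proposition 3 now gives (i).

Finally, assume the extra hypotheses.

(v)⇒(vi). Choose a coefficient field $k\subseteq\widehat R$ by Cohen's structure theorem. The completion $B$ of $\bar R$ is $k[[t]]$ or $k[[t_1]]\times k[[t_2]]$. In the first case units have square roots, so we may take $x=t^2$; put $w=t$. In the second case take $x=(t_1,t_2)$ and put $w=(1,-1)$.

In both cases $B=k[[x]]\oplus k[[x]]w$. Since $\widehat R/x^cB\cong R/C$ is spanned over $k$ by powers of $x$,
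$$\widehat R=k[[x]]+x^cB=k[[x]]\oplus k[[x]]y,\qquad y=x^cw,\quad y^2=x^{n+1}.$$

(vi)⇒(v). The ring in (vi) has multiplicity at most 2, so $|\mu|\le2$ and (v) holds. The two values of $n$ agree because the ring in (vi) determines $n$. Indeed, it has colength $\lceil n/2\rceil$ in its normalization, and it is a domain exactly when $n$ is even. ∎
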